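# The growth rate of 1324-avoiding permutations is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_n$ be the number of permutations of length $n$ that avoid the pattern 1324, and let $\mu=\lim a_n^{1/n}$. This is the only unknown Stanley–Wilf limit of a pattern of length at most four. The numbers $a_n^{1/n}$ approach $\mu$ from below, but no rate was known, and no sequence of upper bounds was known to converge to $\mu$. We prove that
$$\mu^n\,2^{-O(n(\log\log n)^2/\log n)}\le a_n\le\mu^n$$
with an effective constant. Hence an algorithm computes $\mu$ to any prescribed accuracy. The proof applies statistical encoding of small clusters, a method developed for labeled trees, to a word representation of the permutation.

The same encoding gives a data structure that stores a 1324-avoiding permutation $\sigma$ in the optimal $\log a_n+o(n)$ bits and evaluates $\sigma$ and $\sigma^{-1}$ in constant time. For this pattern, it answers a question of Kozma and Opler (2025).

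## 1 Introduction

The number of permutations avoiding a fixed pattern grows at most exponentially [12] and has a growth rate [2], called the Stanley–Wilf limit. For patterns of length at most four these limits are known integers, except for 1324 and its reverse [15].

Claesson, Jelínek and Steingrímsson [6] proved $\mu\le16$ by splitting a 1324-avoider into a 132-avoider and a 213-avoider. Bóna [4] refined their encoding. Bevan, Brignall, Elvey Price and Pantone [3] arranged the two parts in a staircase of cells and obtained $10.271\le\mu\le13.5$. From fifty terms of the sequence, Conway, Guttmann and Zinn-Justin [7] estimate $\mu\approx11.60$ and predict that $\log(\mu^n/a_n)$ has order $\sqrt n$.

Lower and upper bounds have had a different status. The sequence $a_n$ is supermultiplicative, so enough computation gives a lower bound arbitrarily close to $\mu$. The upper bounds count fixed relaxations of the class, and none was shown to lead to $\mu$. To our knowledge it was therefore open whether $\mu$ is a computable number.

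A related gap appears in data structures. Kozma and Opler [11] store a permutation avoiding any fixed pattern, with constant-time queries, in twice the optimal space. They remove the factor two for bounded treewidth and ask whether it can be removed in general. The 1324-avoiders have unbounded treewidth [9]. For them, the splitting of [6] with standard indexes gives $4n+o(n)$ bits, which still wastes a linear number of bits.

**Our contribution.** We give an explicit bound on the distance between $\mu$ and the lower bound obtained from finitely many terms $a_m$ (Theorem 9). This proves that $\mu$ is computable. We then give a succinct constant-time representation of 1324-avoiders (Theorem 10). The computation of $\mu$ is far too slow to improve the numerical bounds, and our error term is much larger than the predicted one.

The method is the one Gańczorz [8] used for labeled trees. One cuts the object into small clusters whose connections are cheap to store, and treats each cluster as a single letter. The zeroth order entropy of the resulting string is bounded by giving every cluster a weight, built as a product over the parts of its description. We combine this with the staircases and arc systems of [3].

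The new difficulty is that the weights have to be compared with the unknown $\mu$. A cluster is generally not a permutation, since a constant fraction of its letters may describe only one coordinate of a point. We show that at a suitable scale these letters are almost all of one kind in each cell. Shifted copies of such clusters can then be assembled into a 1324-avoider of bounded length with little waste. This assembly (Lemma 7) is the main new step.

## 2 Definitions

Logarithms are binary. We view a permutation as the set of points $(x,\sigma(x))$. It *avoids* a pattern if no subset of its points is ordered like that pattern. Two points form an *increasing pair* if one is below and to the left of the other.

We use two known facts. First, $a_{m+n}\ge a_ma_n$, so $a_n\le\mu^n$ [2]. Second, $\mu\le16$ [6]. For an integer $k\ge4$ put
$$R=k^{2k+4},\qquad \lambda_k=\max_{1\le m\le R}\frac{\log a_m}{m}.$$
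Thus $\lambda_k\le\log\mu\le4$.

### 2.1 Words and arcs

We consider words over the ordered alphabet $c_1<o_1<c_2<o_2<\cdots$. The letters $o_i$ and $c_i$ are the *opener* and *closer* of *level* $i$. The *type* of a word is its vector of letter counts.

**Classes.** *Row* $i$ of a word is its subsequence of letters $c_i,o_i$. *Domino* $i$ is its subsequence of letters $o_i,c_{i+1}$, where domino $0$ has only the letters $c_1$. Two words are in the same *class* if they have the same rows and dominoes. Classes are the partially commutative words of Cartier and Foata [5].

**Arcs.** In each row, match openers and closers as brackets. A matched pair is an *arc* $\alpha$, and $\alpha^-<\alpha^+$ are the positions of its letters in the word. An unmatched opener gives an arc with $\alpha^+=+\infty$, and an unmatched closer gives one with $\alpha^-=-\infty$. In a row, all unmatched closers precede all unmatched openers.

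A word is *balanced* if it has no unmatched letters. If level $i$ has $\gamma_i$ unmatched closers and $\omega_i$ unmatched openers, the *defect* of the word is $\sum_i\min(\gamma_i,\omega_i)$. A word of defect zero is *pure*.

**Conflicts.** A *conflict* is an arc $\alpha$ of level $i+1$ and an arc $\beta$ of level $i$ with
$$\alpha^-<\beta^-<\alpha^+<\beta^+ .$$
A word is *good* if it has no conflict. A class is good if it contains a good word.

**Lemma 1.** *Goodness is preserved by:*

1. *taking a contiguous subword;*
2. *shifting all levels by a constant, deleting a level, or deleting unmatched letters;*
3. *rotation, which reverses a word on levels $1,\dots,k$ and exchanges $o_i$ with $c_{k+1-i}$ for all $i$.*

*Rotation also maps classes to classes and pure words to pure words.*

### 2.2 Words and permutations

Let $w$ be balanced, with $n$ arcs. Let $X$ be the concatenation of its dominoes $1,3,5,\dots$, and $Y$ that of its dominoes $0,2,4,\dots$. Each arc has one letter in $X$, say at position $x$, and one in $Y$, say at position $y$. The points $(x,n+1-y)$ form a permutation $\operatorname{perm}(w)$, which depends only on the class of $w$. The points coming from level $i$ form *cell* $i$.

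For example, $o_2o_2c_2o_1c_2o_1c_1c_1$ gives 1324, and its two outer arcs are in conflict.

**Lemma 2.** *If $w$ is balanced and good, then $\operatorname{perm}(w)$ avoids 1324. There are at most $a_m$ good balanced classes of any fixed type with $m$ arcs.*

Conversely, let $\sigma$ avoid 1324. We remove cells from it until no point remains. Cell 1 is the highest point.

- For odd $i$, cell $i+1$ consists of the remaining points to the left of the rightmost point of cell $i$. If there are none, it is the leftmost remaining point.
- For even $i$, cell $i+1$ consists of the remaining points above the lowest point of cell $i$. If there are none, it is the highest remaining point.

This is a variant of the staircase decomposition in [3].

**Lemma 3.** *There is a good balanced word $w$ with $\operatorname{perm}(w)=\sigma$ whose cells are the ones just defined.*

## 3 Clustering

Fix $k\ge4$, a 1324-avoider $\sigma$ of length $n$, and its word $w$ from Lemma 3. It has $L\le n$ levels, all nonempty.

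**Bands and blocks.** We choose a residue modulo $k$ and call the dominoes with that residue *ports*. They separate the levels into runs of consecutive levels, called *bands*. The word of a band is the restriction of $w$ to its levels, renumbered from 1. Every other domino lies within a band. This includes dominoes $0$ and $L$ when they are not ports.

A band is *thin* if its word is shorter than $k^{2k+2}$, and *thick* otherwise. We cut the word of each thick band, from the left, into *blocks* of a common length $r$. The last block of a band may be shorter. A *cluster* is the class of a thin band or of a block, tagged with which of the two it is.

We need the following properties.

- **(C1)** The ports have total length at most $2n/k$. There are at most $n/k+2$ bands, each with at most $k$ levels.
- **(C2)** A thin band has fewer than $R$ points. Over all $\sigma$, thin bands with $m$ points fall into at most $2ma_m$ classes.
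- **(C3)** We have $k^2\le r\le k^{2k}$. There are at most $4n/r$ blocks, and all are good.
- **(C4)** The defects of the blocks sum to at most $4n/k$.

**Lemma 4.** *The residue and $r$ can be chosen so that (C1)–(C4) hold.*

For (C4) we compare $k+1$ block lengths and choose one at which passing to the next length matches few new letters.

**Definition 5** (Cluster structure). The *cluster structure* of $\sigma$ consists of:

- the string $P$ of clusters, listed band by band;
- one bit per cluster, telling whether it starts a band;
- the concatenation of the ports, written as a bit string.

It determines all rows and dominoes of $w$, and hence $\sigma$. By (C1) and (C3), $|P|\le2n/k+2$.

## 4 Entropy estimation

Let $H_0(P)$ be the zeroth order empirical entropy of $P$.

**Theorem 6.** *There are positive weights $q$ on the possible clusters, depending only on $k$ and $r$, with sum at most 1 and*
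$$|P|H_0(P)\le-\sum_j\log q(P[j])\le n\lambda_k+\frac{64\,n\log k}{k}+6\log k+6 .$$

The first inequality is Gibbs' inequality. The second rests on a count of pure words. Let $Z(\tau)$ be the number of good pure classes of type $\tau$.

**Lemma 7.** *If $\tau$ is a type on levels $1,\dots,k$ with $p\le k^{2k}$ letters, then*
$$\log Z(\tau)\le p\left(\frac{\lambda_k}{2}+\frac8k\right).$$

The bound charges each letter as half a point, even when its partner is missing. To prove it we write words of type $\tau$ one after another, each shifted one level further than the last. Every level then has the same history of bracket depths as the preceding level, one step later. Together with purity, this delay excludes conflicts between different words. Rotated words cancel the surplus of openers or closers.

**Cluster description.** From a block, delete at each level the unmatched letters of the less frequent kind, choosing closers in case of a tie. By Lemma 1 the result is good and pure. We call it the *core*.

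**Definition 8** (Description of a block). The description of a block consists of:

- its type $\tau$ and the type $\tau'$ of its core;
- the class of its core;
- a mark for each position of its rows $1,\dots,k$ and dominoes $1,\dots,k-1$, saying *kept*, *deleted opener* or *deleted closer*.

The description determines the class of the block. We give each part a weight and let $q$ be the product. The details are in Appendix D.

## 5 Application — computing the growth rate

**Theorem 9.** *For every $k\ge4$,*
$$\lambda_k\le\log\mu\le\lambda_k+\frac{66\log k}{k}.$$
*Consequently $\mu$ is computable, and $\log a_n\ge n\log\mu-O\big(n(\log\log n)^2/\log n\big)$.*

*Proof.* Let $E$ be the right-hand side in Theorem 6. Fix $r$ and $|P|$. The products of weights over all strings of that length sum to at most 1, and each string that occurs has product at least $2^{-E}$. So at most $2^E$ strings occur.

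The other two parts of the cluster structure have at most $2^{4n/k+3}$ possibilities. Summing over $r$ and $|P|$ gives
$$a_n\le k^{2k}\,(2n/k+2)\,2^{E+4n/k+3}.$$
Take logarithms, divide by $n$, and let $n\to\infty$. Since $4\le2\log k$, the upper bound on $\log\mu$ follows.

The number $\lambda_k$ is obtained by listing the permutations of length at most $R$, and the error tends to zero with $k$. Hence $\mu$ is computable.

Finally, for large $n$ take the largest $k$ with $k^{2k+5}\le n$. Then $k=\Theta(\log n/\log\log n)$ and $R\le n/k$. If $m$ attains the maximum in $\lambda_k$, supermultiplicativity gives
$$\log a_n\ge\lfloor n/m\rfloor\log a_m\ge(n-R)\lambda_k\ge n\log\mu-O(n\log k/k).\qquad\square$$

## 6 Application — succinct data structure

We work in the word RAM with words of $\Theta(\log n)$ bits. For large $n$, let $k$ be the largest integer with $R\le\sqrt{\log n}$. Then $k\to\infty$, and clusters are small enough for table lookup. The structure consists of:

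- **(T1)** the string $P$, with a cluster $C$ encoded in $\lceil-\log q(C)\rceil$ bits;
- **(T2)** the ports, stored explicitly;
- **(T3)** indexes for rank, select and bracket matching;
- **(T4)** precomputed tables.

Only (T1) takes more than $o(n)$ bits. A query starts at one letter of an arc, finds the other letter, and reads off its position.

**Theorem 10.** *A 1324-avoiding permutation $\sigma$ of length $n$ can be stored in $n\log\mu+o(n)=\log a_n+o(n)$ bits so that $\sigma(x)$ and $\sigma^{-1}(y)$ are computed in $O(1)$ time.*

## 7 Conclusions and future work

Coding bounded clusters independently attains the entropy of the 1324-avoiders up to an explicit error. This determines $\mu$ to any accuracy by a finite computation, and it gives an asymptotically optimal representation that does not need the value of $\mu$. The questions we leave open are listed in Appendix A.

# Appendix

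## A Open problems

Can the error in Theorem 9 be lowered to $O(n^{1-\delta})$ for some $\delta>0$, or to the order $\sqrt n$ predicted in [7]? Our main loss is in Lemma 4, which may need blocks of length exponential in $k$. For the same reason, our computation of $\mu$ to accuracy $\varepsilon$ takes time doubly exponential in $\varepsilon^{-1}\log^{O(1)}(1/\varepsilon)$.

Our argument uses the particular form of a conflict. It does not decide whether every Stanley–Wilf limit is computable, and it does not answer the question of [11] for every pattern.

## B Additional proofs for Section 2

*Proof of Lemma 1.* The arcs of a contiguous subword are the arcs having a letter in it, with their outside ends moved to $\pm\infty$. So its conflicts are exactly the conflicts of the whole word for which $\beta^-$ and $\alpha^+$ lie in the subword.

Shifting and the two kinds of deletion do not change how the remaining letters are matched.

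Rotation reverses both the order of positions and the order of levels. It therefore maps conflicts to conflicts, exchanging the roles of $\alpha$ and $\beta$. It is an involution that maps rows to rows and dominoes to dominoes, and it exchanges unmatched openers with unmatched closers. $\square$

For every balanced $w$, the cells of $\operatorname{perm}(w)$ have the following properties.

- **(S1)** An odd cell is above all later cells, and an even cell is to the left of all later cells. Cell $i$ is above and to the left of all cells $j\ge i+2$.
- **(S2)** Two points of one cell form an increasing pair exactly when their arcs are nested.
- **(S3)** The map from a balanced row to the pattern of its cell is a bijection onto the 213-avoiders at odd levels, and onto the 132-avoiders at even levels.

The first two follow directly from the definition of $X$ and $Y$. For (S3), list the arcs of a row in the order of their openers and write down the ranks of their closers. This is the classical bijection between balanced bracket words and 231-avoiders [10, §2.2.1]. An odd cell is the complement of this permutation, and an even cell is the complement of its inverse. These operations turn 231 into 213 and 132 respectively.

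*Proof of Lemma 2.* By (S1), an increasing pair that meets two cells has its lower point in an even cell and its upper point in an adjacent odd cell.

Suppose that points $A,C,B,D$, from left to right, form 1324. If $A$ and $D$ are in one cell, the preceding remark puts $B$ and $C$ in it too. This contradicts (S3). So $A$ is in an even cell and $D$ is in an adjacent odd cell. By the same remark, each of $B,C$ lies in one of these two cells. They cannot lie in the same one, because $ACB$ is a 132 and $CBD$ is a 213.

Let the two cells be $i$ and $i+1$.

- If $i$ is odd, cell $i$ is the upper one and contains $C,D$. Let $\alpha',\beta,\alpha,\beta'$ be the arcs of $A,C,B,D$.
- If $i$ is even, cell $i$ is the left one and contains $A,C$. Let $\alpha',\beta,\alpha,\beta'$ be the arcs of $D,C,B,A$.

In both cases $\alpha,\alpha'$ have level $i+1$ and $\beta,\beta'$ have level $i$. Domino $i$ gives
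$$(\alpha')^+<\beta^-<\alpha^+<(\beta')^- . \tag{1}$$
By (S2) and (1), $\alpha'$ is nested in $\alpha$ and $\beta'$ is nested in $\beta$. Hence $\alpha^-<\beta^-<\alpha^+<\beta^+$, which is a conflict.

For the count, fix the type, and with it the cell sizes. By (S1) the permutation determines its cells, as we can alternately remove the right number of highest and leftmost points. The cells determine the rows by (S3), and the dominoes by their coordinates. So different classes give different permutations. $\square$

*Proof of Lemma 3.* The cells satisfy (S1) by construction. An even cell with more than one point lies below and to the left of the rightmost point of the preceding cell, so it avoids 132. An odd cell with more than one point lies above and to the right of the lowest point of the preceding cell, so it avoids 213. Thus (S3) supplies the rows.

Define domino $i$ by reading the points of cells $i$ and $i+1$ from left to right if $i$ is odd, and from top to bottom if $i$ is even. Some word has these rows and dominoes. To build one, insert the letters in alphabetical order. Each new letter has a prescribed interleaving only with its predecessor in the alphabet. Every such word $w$ satisfies $\operatorname{perm}(w)=\sigma$.

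Take the lexicographically least such $w$, the normal form of [1]. Swapping two neighboring letters that are at least two apart in the alphabet preserves the class. So each step of $w$ goes down by at most one in the alphabet.

Suppose that $\alpha$ and $\beta$, of levels $i+1$ and $i$, are in conflict. Between $\alpha^-$ and $\beta^-$ the word passes from $o_{i+1}$ to $o_i$, so it contains a letter $c_{i+1}$. This letter closes an arc $\alpha'$ nested in $\alpha$. Likewise, between $\alpha^+$ and $\beta^+$ there is a letter $o_i$, which opens an arc $\beta'$ nested in $\beta$. Thus (1) holds.

By (S1) and (S2), the four points form 1324. Their left-to-right order is $\alpha',\beta,\alpha,\beta'$ for odd $i$, and $\beta',\beta,\alpha,\alpha'$ for even $i$. This contradicts the choice of $\sigma$. $\square$

## C Additional proofs for Section 3

*Proof of Lemma 4.* The dominoes partition the $2n$ letters, so some residue has total length at most $2n/k$. All bands except the first and last have exactly $k$ nonempty levels. This gives (C1).

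A thin band has fewer than $k^{2k+2}<R$ points. The points of a band form a 1324-avoider. Given this permutation, the parity of the band's first level and the size of its first cell, the rule of Section 2.2 recovers all its cells. The cells determine the class, which gives (C2).

Put $r_j=k^{2j+2}$ for $0\le j\le k$. A thick band of length $\ell$ has $\ell\ge r_j$, so it is cut into at most $2\ell/r_j$ blocks of length $r_j$. In total there are at most $4n/r_j$ such blocks. They are good by Lemma 1. Thus (C3) holds for $r=r_j$ whenever $j<k$.

Let $U_j$ be the number of letters of thick bands that are unmatched within their block of length $r_j$. The partitions are nested, so $2n\ge U_0\ge\dots\ge U_k\ge0$. Choose $j<k$ with
$$U_j-U_{j+1}\le2n/k,$$
and set $r=r_j$. Call the blocks of length $r_{j+1}=k^2r$ *large*. Call a letter *long* if it is unmatched within its large block.

Fix a large block and a level. Its long closers precede its long openers, so at most one of its blocks contains both. This level contributes at most $r/2$ to the defect of that block. The sum of these contributions is at most
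$$\frac{4n}{k^2r}\cdot k\cdot\frac r2=\frac{2n}k .$$

For every other pair of a block and a level, one of the two kinds of unmatched letters includes no long letter. Its contribution is therefore at most the number of its unmatched letters that are not long. These numbers sum to at most $U_j-U_{j+1}\le2n/k$, which proves (C4). $\square$

## D Additional proofs for Section 4

*Proof of Lemma 7.* Assume $p\ge1$ and $Z(\tau)\ge1$. Let $\tau^*$ be the rotated type. By Lemma 1, $Z(\tau^*)=Z(\tau)$. Fix a good representative of every good pure class of these two types, and put $M=k^2$.

**Construction.** A *wave* of type $\tau$ is a concatenation of *slots* indexed by $j=1-k,\dots,M-1$. Slot $j$ holds a representative of type $\tau$, with its levels increased by $j$ and all levels outside $1,\dots,M$ deleted. Different slots may hold different representatives. Each slot is good and pure. The $M-k+1$ slots with $0\le j\le M-k$ lose no level, and we call them *complete*.

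In a wave, each of the $M$ levels receives the rows numbered $k,k-1,\dots,1$ in turn. So it receives exactly $p$ letters.

A *round* is a wave of type $\tau$ followed by a wave of type $\tau^*$. Let $v$ be a concatenation of $M$ rounds. It has $2M^2p$ letters.

**The word $v$ is good.** Number all its slots $1,2,\dots$. The *depth* of a level at a given moment is the number of its openers so far minus the number of its closers so far. Let $h_i(s)$ be the depth of level $i$ after slot $s$, with $h_i(0)=0$.

Within a wave, level $i+1$ receives the same letter counts as level $i$ did one slot earlier. The first slot of a wave uses only level 1, and the last uses only level $M$. So the same relation holds across the boundaries of waves, and
$$h_{i+1}(s)=h_i(s-1)\qquad(1\le i<M,\ s\ge1). \tag{2}$$

Suppose that $\alpha$ and $\beta$, of levels $i+1$ and $i$, are in conflict. Let $\beta^-$ lie in slot $s$ and $\alpha^+$ in slot $t\ge s$. If $s=t$, that slot has a conflict, which is impossible. So $s<t$.

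The opener of $\beta$ is unmatched within slot $s$. By purity, this slot has no unmatched closer of level $i$. Hence the depth of level $i$ is at least $h_i(s-1)$ throughout the slot. It is strictly larger from $\beta^-$ until $\beta$ closes, which does not happen before slot $t$. Therefore
$$h_i(t-1)>h_i(s-1). \tag{3}$$

The closer of $\alpha$ is unmatched within slot $t$. By purity, this slot has no unmatched opener of level $i+1$. Hence $h_{i+1}(t)$ is at most the depth just after $\alpha^+$. That depth is smaller than the depth at any moment when $\alpha$ is open, and $\alpha$ is open at the end of slot $s$. Therefore
$$h_{i+1}(t)<h_{i+1}(s). \tag{4}$$

Both arguments also apply when $\beta^+=+\infty$ or $\alpha^-=-\infty$. By (2), inequalities (3) and (4) contradict each other.

**Counting.** By purity, the unmatched letters of each level of a slot are determined by the type. In a round, each level has as many openers as closers. So after cancelling matched pairs, level $i$ of a round becomes $c_i^{\,g}o_i^{\,g}$, where $g$ does not depend on the representatives. The $g$ openers left by one round match the $g$ closers of the next. Hence all unmatched letters of $v$ lie in the first and last rounds.

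Fix the contents of these two rounds and of all incomplete slots, and delete the unmatched letters. For every filling of the other $2(M-2)(M-k+1)$ slots we obtain a good balanced word. All these words have one type, with $m\le M^2p\le R$ arcs.

Different fillings give different classes, because each slot occupies a fixed interval of each row and each domino. By Lemma 2,
$$2(M-2)(M-k+1)\log Z(\tau)\le\log a_m\le M^2p\,\lambda_k .$$
We have $(M-2)(M-k+1)\ge M^2(1-2/k)$ and $(1-2/k)^{-1}\le1+4/k$. Since $\lambda_k\le4$, the lemma follows. $\square$

*Proof of Theorem 6.* Give a thin cluster with $m$ points the weight
$$q=\frac1{4m^2(m+1)a_m}.$$
By (C2), these weights sum to at most $\sum_{m\ge1}\frac1{2m(m+1)}=\frac12$.

Give the mark *kept* the weight $1-2/k$, and each of the other two marks the weight $1/k$. Give a block the weight
$$q=\frac12\cdot\frac1{(r+1)^{4k}}\cdot\frac1{Z(\tau')}\cdot\prod(\text{weights of its marks}).$$
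There are at most $(r+1)^{4k}$ pairs $(\tau,\tau')$. For each pair there are $Z(\tau')$ classes of cores. The number of marks is fixed by $\tau$, and the products over all strings of marks sum to 1. Different classes have different descriptions, so the weights of blocks sum to at most $1/2$.

**Cost of thin bands.** A thin band with $m\le R$ points has
$$-\log q\le m\lambda_k+3\log m+3.$$
Use $\log m\le\log k+m/k$ and (C1). If the thin bands have $n_0$ points in total, they cost at most
$$n_0\lambda_k+(3\log k+6)\frac nk+6\log k+6 .$$

**Cost of blocks.** A block of length $p$ and defect $d$ has at most $2p$ marks, of which at most $2d$ are deletions. We have $-\log(1-2/k)\le4/k$. With Lemma 7 applied to the core,
$$-\log q\le1+4k\log(r+1)+\frac{p\lambda_k}2+\frac{16p}k+2d\log k .$$
The lengths sum to $2(n-n_0)$, and the defects sum to at most $4n/k$. By (C3), and since $\log(r+1)/r$ is decreasing, the first two terms sum to at most
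$$\frac{4n}{k^2}\big(1+4k\log(k^2+1)\big)\le(32\log k+3)\frac nk .$$
So the blocks cost at most $(n-n_0)\lambda_k+(40\log k+35)\,n/k$.

Adding the two costs and using $43\log k+41\le64\log k$ finish the proof of the second inequality. The first is Gibbs' inequality for the weights $q$. $\square$

## E Additional material for Section 6

We use two published structures.

- A sequence of $t$ nonnegative integers with sum $S$ can be stored in $O(t\log(2+S/t))+o(S+t)$ bits, with prefix sums and searches among prefix sums in constant time. This is the bit vector of Raman, Raman and Satti [14] applied to the unary code. For $t=O(n/k)$ and $S=O(n)$ the space is $o(n)$.
- A balanced bracket word of length $g$ can be stored in $O(g)$ bits so that the partner of any bracket is found in constant time (Munro and Raman [13]).

*Proof of Theorem 10.* Let $D_1$ and $D_0$ be the concatenations of the odd and of the even rows of $w$. Regard $X,Y,D_0,D_1$ as bit strings of openers and closers.

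To compute $\sigma(x)$, suppose that $X[x]$ is the $j$-th opener of $X$. It corresponds to the $j$-th opener of $D_1$. If its partner is the $j'$-th closer of $D_1$, find the position $y$ of the $j'$-th closer of $Y$. Then $\sigma(x)=n+1-y$. If $X[x]$ is a closer, use $D_0$ and exchange the roles of openers and closers. The inverse is symmetric. So it suffices to support access, rank and select on the four strings, and matching on $D_0$ and $D_1$.

**Pieces.** Cut the four strings into *pieces* as follows. A thin band contributes one piece to each string. A block contributes one possibly empty piece to each row and domino of its band. Each port is cut into pieces of length $R$ and a remainder. By (C1) and (C3) there are $O(n/k)$ pieces, each of length at most $R$.

By Kraft's inequality there is a prefix code with the lengths in (T1). Each codeword has $O(R)$ bits. By Theorem 6, their total length is at most $n\log\mu+o(n)$. A table indexed by a codeword or a piece, together with constantly many numbers of size $O(R)$, takes $2^{O(R)}=n^{o(1)}$ bits.

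Store prefix sums of the codeword lengths, of the piece lengths, and of the numbers of clusters and pieces in each band and port. Also store prefix sums of the port lengths. Given the index of a piece, these locate its band or port. In a thick band with $b$ blocks, every row and domino has exactly $b$ pieces, so division by $b$ identifies the block and the row or domino. We then read the codeword and decode the piece by table. Thus any piece is retrieved in constant time.

**Rank and select.** Store prefix sums of the numbers of openers and of closers in the pieces. Each query reduces to one piece, where a table answers it.

**Matching.** We use a form of the pioneer technique described in [13]. Let $D$ be $D_0$ or $D_1$. Call a letter *far* if its partner lies in another piece. Tables find the partners of all other letters. The far letters form a balanced word $D'$.

Group the arcs of $D'$ by the pair of pieces they join. The groups are the edges of a simple outerplanar graph on the pieces, so there are $O(n/k)$ of them. The arcs of one group are nested, and they occupy one interval of openers and one interval of closers in $D'$. Contracting each such interval to one letter gives a balanced word $D''$ of length $O(n/k)$, which we store using [13].

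Store prefix sums of the interval lengths and of the numbers of far letters per piece. With the tables, they translate a far letter of $D$ into a letter of $D''$ and an offset, and back. The partner of a far letter lies in the matching interval, at the same offset from the opposite end.

Each query uses a constant number of these steps. The ports take at most $2n/k$ bits, and all indexes and tables take $o(n)$ bits. $\square$
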